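\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\OO}{\mathcal{O}_E}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Nr}{Nr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Non-vanishing by Positivity]{Non-vanishing of Class Group $L$-functions by Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with explicit constants, of Khayutin's non-vanishing theorem for the class group $L$-functions of a number field with a small regulator.

Once its polar part is removed, the completed partial zeta function is a non-negative function on the class group. The theorem follows by comparing its value at the trivial class with its total mass. Both are read off from Hecke's theta integral, with no contour shift and no use of the Phragm\'en--Lindel\"of principle.
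\end{abstract}
\maketitle

\section{Introduction}
This note proves Khayutin's non-vanishing theorem in the following form.

\begin{thm}\label{thm:main}
Suppose that $E$ is a number field with degree $n$, discriminant $D$, regulator $R$ and class number $h$. Let $0<s<1$ and put
\[
A=\frac{e^{-13n}}{2}\;,\qquad B=\frac{1}{4s(1-s)}\;.
\]
Then for all $0<\varepsilon\leq 1$ the Hecke $L$-functions of the class group characters of $E$ satisfy
\[
h^{-1}\#\left\{\chi\in\widehat{\Cl(E)} \;\middle|\; \Re L(s,\chi)>0\right\}
\geq |D|^{-(1-s+\varepsilon)/2}\left(A-B\frac{R}{|D|^{s/2}}\right)\varepsilon^n\;.
\]
\end{thm}

This contains \cite[Theorem 1.1]{Khayutin}, which is the same inequality for the larger set of characters with $L(s,\chi)\neq0$, in the range $1/2\leq s<1$, $0<\varepsilon<1/2$, and with effectively computable constants depending on $s$ and $n$.

Much more is known at the central point when $E$ is imaginary quadratic, by work of Blomer \cite{Blomer}. Michel and Venkatesh \cite{MichelVenkatesh} treat twists of $\mathbf{GL}_2$ $L$-functions by the class group characters of such fields, and Yang \cite{Yang} obtains effective non-vanishing results for CM fields.

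In arbitrary degree, Khayutin divides a lower bound for the mean of $L(s,\chi)$ by an upper bound for the individual values, and we keep this outline. His lower bound uses the growth of the Epstein zeta function in the cusp, Hecke's formula for its toral periods, Minkowski's second theorem and a lower bound for the heights of units. He records in \cite[\S1.2]{Khayutin} a suggestion of Blomer that shortens this half of the proof by using the approximate functional equation of the partial zeta function. That variant is the simplest earlier proof we know of. In both versions the upper bound is a separate input, Rademacher's convexity bound \cite{Rademacher}, which rests on the functional equation, estimates for the Gamma function on vertical lines and the Phragm\'en--Lindel\"of principle.

Our point is that the separate input is unnecessary, because the positivity behind the lower bound also gives the upper bound. Moreover, only an upper bound for the real part is needed, and for this the pole of the Dedekind zeta function has the favorable sign. So the trivial character requires no estimate of its own. What remains is Hecke's computation continuing $L(s,\chi)$ into the critical strip, and two comparisons of integrals of positive functions. We include Hecke's computation in full, starting from Poisson summation and Dirichlet's unit theorem. Complex analysis serves only to identify the continuation.

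The devices we combine are classical. The theta integral is due to Hecke \cite{Hecke}, and we write it in terms of ideal lattices as van der Geer and Schoof do \cite{GeerSchoof}. Its positivity is the basis of Siegel's lower bound for class numbers \cite{Siegel} and of the residue estimates in the Brauer--Siegel theorem \cite[Chapter XVI]{Lang}. Our lower bound is Siegel's argument for a single ideal class, and it can be viewed as Blomer's suggestion in integral form. Louboutin \cite{Louboutin} bounds $|L(1,\chi)|$ by comparison with the integral for the Dedekind zeta function, and our upper bound is of the same kind. Bhargava and Vemulapalli \cite{BV} have recently used positivity to give a short cusp estimate for a single Epstein zeta function.

\subsection{Subconvexity}
The improvements described in \cite[\S1.1]{Khayutin} remain available. Any sharper upper bound for the values $L(s,\chi)$ can be used in place of \eqref{eq:upper} in the final step \eqref{eq:mean} below.

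\subsection{Method of Proof}
Let $E$ have $r_1$ real places, $r_2$ complex places and $w\geq2$ roots of unity. For a fractional ideal $\fa$ and $\Re z>1$ set
\begin{align*}
\gamma(z)&\coloneqq\left(\tfrac12\pi^{-z/2}\Gamma(z/2)\right)^{r_1}\left((2\pi)^{-z}\Gamma(z)\right)^{r_2}\;,\\
\zeta^*_{\fa}(z)&\coloneqq|D|^{z/2}\gamma(z)\sum_{\fb}(\Nr\fb)^{-z}\;,
\end{align*}
where $\fb$ runs over the integral ideals in the class of $\fa^{-1}$. Then
\begin{equation}\label{eq:L}
L^*(z,\chi)\coloneqq|D|^{z/2}\gamma(z)L(z,\chi)=\sum_{[\fa]\in\Cl(E)}\bar\chi(\fa)\,\zeta^*_{\fa}(z)\;.
\end{equation}
In \S\ref{sec:theta} we continue these functions to all $z\neq0,1$. Fix $0<s<1$ and remove the polar part by defining
\[
Z(\fa)\coloneqq\zeta^*_{\fa}(s)+\rho\;,\qquad \rho\coloneqq\frac{R}{w\,s(1-s)}\;.
\]
In \S\ref{sec:bounds} we prove three properties of this function on $\Cl(E)$.

\begin{prop}\label{prop:Z}
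The function $Z$ is real and satisfies
\begin{enumerate}
\item[(a)] $Z(\fa)\geq0$ for every $\fa$;
\item[(b)] $\sum_{[\fa]}Z(\fa)\leq 2|D|^{\sigma/2}\gamma(\sigma)\zeta_E(\sigma)$ for every $\sigma>1$;
\item[(c)] $Z(\OO)\geq e^{-13n}|D|^{s/2}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\sigma=1+\varepsilon\in(1,2]$. Since $\Gamma(\sigma/2)\leq\sqrt\pi$ and $\Gamma(\sigma)\leq1$, we have $\gamma(\sigma)\leq2^{-r_1}(2\pi)^{-r_2}\leq2^{-n}$. The Euler product gives $\zeta_E(\sigma)\leq\zeta(\sigma)^n\leq(2/\varepsilon)^n$. For every character $\chi$ the sum $\sum_{[\fa]}\bar\chi(\fa)$ is $0$ or $h$. Hence \eqref{eq:L}, (a) and (b) yield
\begin{equation}\label{eq:upper}
\Re L^*(s,\chi)=\Re\sum_{[\fa]}\bar\chi(\fa)\bigl(Z(\fa)-\rho\bigr)
\leq\sum_{[\fa]}Z(\fa)\leq 2|D|^{(1+\varepsilon)/2}\varepsilon^{-n}\;.
\end{equation}
Let $N$ be the number of characters with $\Re L(s,\chi)>0$. All other characters have $\Re L^*(s,\chi)\leq0$, because $\gamma(s)>0$. By (c), orthogonality of characters and \eqref{eq:upper},
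\begin{equation}\label{eq:mean}
e^{-13n}|D|^{s/2}-\rho\leq\zeta^*_{\OO}(s)=\frac1h\sum_\chi\Re L^*(s,\chi)
\leq\frac Nh\cdot2|D|^{(1+\varepsilon)/2}\varepsilon^{-n}\;.
\end{equation}
As $\rho\leq2BR$, the theorem follows.
\end{proof}

\section{Toral integrals of the theta function}\label{sec:theta}
Let $E_\infty=E\otimes\mathbb{R}=\prod_{v\mid\infty}E_v$ and $n_v=[E_v:\mathbb{R}]$. For $x\in E_\infty$ write
\[
\|x\|^2=\sum_v n_v|x_v|^2\;,\qquad \Nr x=\prod_v|x_v|^{n_v}\;,
\]
where $|x_v|$ is the usual absolute value on $\mathbb{R}$ or $\mathbb{C}$. We first state the standard facts we use; see \cite[I.5, I.7, III.2, VII.3]{Neukirch}.

If $x\in E_\infty^\times$ and $\fa$ is a fractional ideal, then $x\fa$ is a lattice in the Euclidean space $E_\infty$. Its covolume is
\[
|x\fa|\coloneqq|D|^{1/2}\Nr\fa\,\Nr x\;.
\]
The dual lattice is the complex conjugate of $x^{-1}\fa^*$, where $\fa^*=(\mathfrak{d}\fa)^{-1}$ and $\mathfrak{d}$ is the different. In particular $|x^{-1}\fa^*|=|x\fa|^{-1}$. For a lattice $\Lambda$ put $\theta(\Lambda)=\sum_{0\neq y\in\Lambda}e^{-\pi\|y\|^2}$. Poisson summation for the Gaussian reads
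\begin{equation}\label{eq:Poisson}
1+\theta(x\fa)=|x\fa|^{-1}\left(1+\theta(x^{-1}\fa^*)\right)\;.
\end{equation}

The map $x\mapsto(n_v\log|x_v|)_v$ from $E_\infty^\times$ onto $\mathbb{R}^{r_1+r_2}$ has compact kernel. Let $\mathrm{d}^\times x$ be the Haar measure that it carries to Lebesgue measure, and give $T\coloneqq E_\infty^\times/\OO^\times$ the quotient measure. By Dirichlet's unit theorem the units map, with kernel of order $w$, onto a lattice in the trace-zero hyperplane. The regulator is the covolume of this lattice after one coordinate is deleted. Therefore
\begin{equation}\label{eq:push}
x\mapsto|x\fa|\quad\text{carries the measure on $T$ to}\quad\frac Rw\,\frac{\mathrm{d}t}{t}\quad\text{on }\mathbb{R}_{>0}\;.
\end{equation}
Finally, using the variable $t=|x_v|^{n_v}$ at each place, we have for $z>0$
\begin{equation}\label{eq:gamma}
\int_{E_\infty^\times}e^{-\pi\|x\|^2}(\Nr x)^z\dif^\times x
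=\left(\int_0^\infty e^{-\pi t^2}t^z\frac{\mathrm{d}t}{t}\right)^{r_1}
\left(\int_0^\infty e^{-2\pi t}t^z\frac{\mathrm{d}t}{t}\right)^{r_2}=\gamma(z)\;.
\end{equation}

\begin{defi}
The truncated theta integral of a fractional ideal $\fa$ is
\[
P(\fa,z)\coloneqq\int_{x\in T,\ |x\fa|\geq1}\theta(x\fa)\,|x\fa|^z\dif^\times x\;.
\]
\end{defi}

\begin{lem}[Hecke]\label{lem:Hecke}
The function $P(\fa,z)$ is entire, and
\begin{equation}\label{eq:majorant}
|P(\fa,z)|\leq\zeta_{\fa}^*(\sigma)\qquad\text{whenever $\sigma>1$ and $\Re z\leq\sigma$}\;.
\end{equation}
The continuation of $\zeta_{\fa}^*(z)$ to $z\neq0,1$ is given by
\begin{equation}\label{eq:Hecke}
\zeta^*_{\fa}(z)=P(\fa,z)+P(\fa^*,1-z)-\frac{R}{w\,z(1-z)}\;.
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma>1$. As $\alpha$ runs over $(\fa\setminus\{0\})/\OO^\times$, the ideal $\alpha\fa^{-1}$ runs once over the integral ideals in the class of $\fa^{-1}$. Unfold the sum over units, substitute $x\mapsto\alpha^{-1}x$ and apply \eqref{eq:gamma}. All terms are positive, and we get
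\begin{equation}\label{eq:unfold}
\begin{split}
\int_T\theta(x\fa)\,|x\fa|^\sigma\dif^\times x
&=\sum_\alpha\int_{E_\infty^\times}e^{-\pi\|\alpha x\|^2}|x\fa|^\sigma\dif^\times x\\
&=|D|^{\sigma/2}\gamma(\sigma)\sum_\alpha\Nr(\alpha\fa^{-1})^{-\sigma}=\zeta^*_{\fa}(\sigma)\;.
\end{split}
\end{equation}
If $\Re z\leq\sigma$, then on the region $|x\fa|\geq1$ the integrand on the left dominates that of $P(\fa,z)$. This proves \eqref{eq:majorant}. Since $\sigma$ can be arbitrarily large, it also shows that $P(\fa,z)$ is entire.

The region $|x\fa|\geq1$ contributes $P(\fa,\sigma)$ to the left side of \eqref{eq:unfold}. On its complement use \eqref{eq:Poisson} to write
\[
\theta(x\fa)\,|x\fa|^\sigma=\theta(x^{-1}\fa^*)\,|x^{-1}\fa^*|^{1-\sigma}+\left(|x\fa|^{\sigma-1}-|x\fa|^\sigma\right)\;.
\]
Inversion preserves the measure on $T$, and the set $|x\fa|=1$ is null by \eqref{eq:push}. So the first term integrates to $P(\fa^*,1-\sigma)$. By \eqref{eq:push} the second term integrates to
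\[
\frac Rw\int_0^1\left(t^{\sigma-1}-t^\sigma\right)\frac{\mathrm{d}t}{t}=-\frac{R}{w\,\sigma(1-\sigma)}\;.
\]
Thus \eqref{eq:Hecke} holds for real $z>1$. Its right side is holomorphic for $z\neq0,1$, and is therefore the continuation of $\zeta^*_{\fa}$.
\end{proof}

\section{The total mass and the trivial class}\label{sec:bounds}
\begin{proof}[Proof of Proposition \ref{prop:Z}]
By \eqref{eq:Hecke},
\[
Z(\fa)=P(\fa,s)+P(\fa^*,1-s)\;.
\]
Both terms are integrals of positive functions, which gives (a).

By \eqref{eq:majorant} we have $Z(\fa)\leq\zeta^*_{\fa}(\sigma)+\zeta^*_{\fa^*}(\sigma)$. The map $\fa\mapsto\fa^*$ permutes the ideal classes, so summing over them gives (b).

For (c), keep only the terms of $\theta(x\OO)$ that come from units, and unfold:
\[
Z(\OO)\geq P(\OO,s)\geq\int_{x\in E_\infty^\times,\ |x\OO|\geq1}e^{-\pi\|x\|^2}\,|x\OO|^s\dif^\times x\;.
\]
Consider the set of $x$ with $1\leq|x_v|\leq2$ for all $v$. Its measure is $\prod_v(n_v\log2)\geq(\log2)^n$, and on it $|x\OO|\geq|D|^{1/2}\geq1$ and $\|x\|^2\leq4n$. Hence
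\[
Z(\OO)\geq\left(e^{-4\pi}\log2\right)^n|D|^{s/2}\geq e^{-13n}|D|^{s/2}\;.\qedhere
\]
\end{proof}

\end{document}
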